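\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{An Extraordinary Involution of a Quaternion Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involution of an Azumaya algebra is called extraordinary when no
Brauer-trivial algebra with involution is locally isomorphic to it over the
fixed ring of the centre. First and Williams constructed such involutions in
every even degree, using geometric invariant theory and \'etale cohomology. We
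give an elementary proof of their theorem. The quaternion algebra $(x,y)$ over
$k[x^{\pm1},y^{\pm1}]$ has an involution inverting its two standard generators,
and a comparison of four signs shows that it is extraordinary. Matrices over
this algebra give all even degrees. The field $k$ need only have characteristic
different from $2$.

We also recover the original example from this one, and shorten the proof that
some coarse types are not realizable.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring containing $1/2$, let $\lambda$ be an automorphism
of $R$ with $\lambda^2=\id$, and let $R^\lambda$ be its fixed ring. A
\emph{$\lambda$-involution} of an Azumaya $R$-algebra $A$ is an
anti-automorphism $\sigma$ of the ring $A$ with $\sigma^2=\id$ and
$\sigma|_R=\lambda$. Two such pairs $(A,\sigma)$ and $(B,\tau)$ are
\emph{locally isomorphic} if, for some faithfully flat $R^\lambda$-algebra $S$,
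the functor $S\otimes_{R^\lambda}-$ turns them into isomorphic algebras with
involution over $S\otimes_{R^\lambda}R$. One calls $\sigma$ \emph{semiordinary}
if $(A,\sigma)$ is locally isomorphic to a pair $(\End_R(P),\tau)$ with $P$
finitely generated, faithful and projective, and \emph{extraordinary} otherwise.

First and Williams asked in \cite[Problem~6.25]{FW20} whether extraordinary
involutions exist, and answered the question in \cite[Thm.~8.7]{FW24}. For every
algebraically closed field $k$ of characteristic not $2$ and every even $n$,
they found one on an algebra of degree $n$ over a smooth affine $k$-variety. To
build the variety, they form a quotient of a space of tuples of matrices by
$\PGL_n$ and pass to an equivariant Jouanolou torsor. They compute its units and
Picard group, and then apply the cohomological obstruction theory of
\cite{FW20}.

Our main result, Theorem~\ref{thm:main}, proves this existence theorem for any
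field $k$ of characteristic not $2$ and any even $n$, over the single ring
$R=k[x^{\pm1},y^{\pm1}]$ with $\lambda$ inverting $x$ and $y$. In degree $2$ the
example is
\[
 i^2=x,\qquad j^2=y,\qquad ij=-ji,\qquad \sigma(i)=i^{-1},\qquad \sigma(j)=j^{-1}.
\]
At the four fixed points $(\pm1,\pm1)$, record the sign $+1$ where an involution
is orthogonal and $-1$ where it is symplectic. For $\sigma$, exactly one sign is
negative. For an involution of $\End_R(P)$, the signs are the values of a unit
of $R$. That unit is a monomial, so the number of negative signs is even.

The complete proof occupies Sections~\ref{sec:type}--\ref{sec:main}. It uses no
result of \cite{FW20} or \cite{FW24}, and no cohomology. Its inputs are Morita
equivalence, the triviality of invertible modules over a unique factorization
domain, and the classification of involutions over a field.

The last two sections are not needed for the main result.
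Corollary~\ref{cor:FW} deduces from it that the particular involution of
\cite[Thm.~8.7]{FW24} is extraordinary. Theorem~\ref{thm:quadric} reproves the
second result of that paper, on coarse types over affine quadrics.

\begin{remark}
The principle that units control the signs of a Brauer-trivial algebra when the
Picard group vanishes is due to First and Williams
\cite[Props.~7.1, 7.2]{FW24}, who derive it from their obstruction theory.
Proposition~\ref{pr:unit} proves it directly, by the classical correspondence
between involutions and sesquilinear forms (see \cite[III.\S8]{Knus}). In
\cite{FW24} the principle is applied to rings whose units are constant. The
simplification here comes from allowing nonconstant units, which makes a torus
available as the base. The one-variable ring $k[x^{\pm1}]$ with inversion is
already an example in \cite[\S1.1]{FW20}.
\end{remark}

\begin{remark}
The sign pattern $(+,+,+,-)$ on a $2$-torus is familiar in the theory of
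orientifolds; see Witten \cite{Witten} and Gao and Hori \cite[\S7.2]{GH}.
Rosenberg \cite[\S2.2, Lem.~2]{Rosenberg} obtains it from the real $C^*$-algebra
generated by two anticommuting unitaries. This is the analytic version of our
quaternion algebra, and Proposition~\ref{pr:signs} is the algebraic version of
his calculation. Hekmati, Murray, Szabo and Vozzo \cite{HMSV} show that Real
functions on the topological $2$-torus give only $8$ of the $16$ sign patterns,
while equivariant line bundles give all of them. What we add is that the
algebraic torus, having no nontrivial line bundles, turns this pattern into an
extraordinary involution. We have not found this observation in the literature.
\end{remark}

\section{Preliminaries}

\subsection{Conventions}
Base rings are commutative and contain $1/2$. An \'etale covering of
$\Spec R^\lambda$ can be refined to one faithfully flat ring extension. Hence an
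involution that is extraordinary in the sense above remains so if local
isomorphism is defined using the \'etale topology.

\subsection{Involutions over fields}\label{sec:fields}
We use the following facts from \cite[\S2]{KMRT}. An $F$-linear involution of a
central simple algebra of degree $n$ over a field $F$ has a fixed subspace of
dimension $n(n+1)/2$ or $n(n-1)/2$. It is called \emph{orthogonal} in the first
case and \emph{symplectic} in the second, and we give it the \emph{sign} $+1$ or
$-1$ accordingly. The sign is unchanged by extension of $F$ and is
multiplicative in tensor products. If $h$ is a nondegenerate bilinear form with
$h(w,v)=\epsilon h(v,w)$, where $\epsilon=\pm1$, then its adjoint involution has
sign $\epsilon$.

\section{The coarse type}\label{sec:type}

By a \emph{fixed point} of $\lambda$ we mean a homomorphism $z:R\to F$ to a
field such that $z\circ\lambda=z$. We write $r(z)$ for the image of $r\in R$,
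and $M_z=M\otimes_RF$ for an $R$-module $M$. A $\lambda$-involution $\sigma$ of
an Azumaya algebra $A$ induces an $F$-linear involution $\sigma_z$ of $A_z$,
whose sign we denote by $c_\sigma(z)$. The function $c_\sigma$ is the
\emph{coarse type} of \cite{FW20}. The next statement is the easy direction of
\cite[Prop.~6.1]{FW24}, and the argument is the same.

\begin{proposition}\label{pr:local}
If $(A,\sigma)$ and $(B,\tau)$ are locally isomorphic, then $c_\sigma=c_\tau$.
\end{proposition}

\begin{proof}
Let $z:R\to F$ be a fixed point, and suppose the two pairs become isomorphic
over the faithfully flat $R^\lambda$-algebra $S$. The ring
$S\otimes_{R^\lambda}F$ is nonzero, so it maps to a field $F'$. The composite
$S\otimes_{R^\lambda}R\to S\otimes_{R^\lambda}F\to F'$ is a fixed point of
$\id\otimes\lambda$. Specializing the isomorphism at this point gives
$(A_z,\sigma_z)\otimes_FF'\cong(B_z,\tau_z)\otimes_FF'$, so the signs agree.
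\end{proof}

\section{Coarse types and units}

\begin{proposition}\label{pr:unit}
Let $R$ be a unique factorization domain, $P$ a nonzero finitely generated
projective $R$-module, and $\tau$ a $\lambda$-involution of $E=\End_R(P)$. Then
there is a unit $u\in R^\times$ such that $c_\tau(z)=u(z)$ for every fixed point
$z$.
\end{proposition}

\begin{proof}
By Morita's theorem \cite[\S18]{Lam}, the functor $L\mapsto P\otimes_RL$ is an
equivalence from $R$-modules to left $E$-modules. In particular $\End_E(P)=R$.

Make $M=\Hom_R(P,R)$ into a left $E$-module by $a\cdot f=f\circ\tau(a)$, and
write $M\cong P\otimes_RL$. As a module over $R\subseteq E$, the module $M$ is
the dual of $P$ twisted by $\lambda$, so it is finitely generated projective of
the same rank as $P$. Since $R$ is a direct summand of some $P^N$, the module
$L$ is a direct summand of $M^N$. Thus $L$ is finitely generated projective, and
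its rank is $1$. Such a module over a unique factorization domain is free.
Therefore there is an isomorphism of $E$-modules $\phi:P\to M$.

Put $h(v,w)=\phi(v)(w)$. This pairing is biadditive, is $R$-linear in $w$, and
satisfies
\begin{equation}\label{eq:adjoint}
 h(av,w)=h(v,\tau(a)w)\qquad(a\in E).
\end{equation}
In particular it is $\lambda$-linear in $v$. The pairing
$h'(v,w)=\lambda(h(w,v))$ is then also $R$-linear in $w$, and it satisfies
\eqref{eq:adjoint} because $\tau^2=\id$. So $v\mapsto h'(v,-)$ is another
$E$-linear map $P\to M$. As $\End_E(P)=R$, it differs from $\phi$ by a scalar:
for some $u\in R$,
\begin{equation}\label{eq:symmetry}
 \lambda(h(w,v))=u\,h(v,w)\qquad(v,w\in P).
\end{equation}
Applying \eqref{eq:symmetry} twice gives $\lambda(u)u\,h=h$. Hence
$\lambda(u)u=1$, and $u$ is a unit.

At a fixed point $z$, the pairing $h$ induces a bilinear form $h_z$ on $P_z$,
which is nondegenerate because $\phi$ is onto. By \eqref{eq:adjoint} its adjoint
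involution is $\tau_z$. By \eqref{eq:symmetry} we have
$h_z(w,v)=u(z)h_z(v,w)$, where $u(z)^2=1$. So $c_\tau(z)=u(z)$.
\end{proof}

\section{An extraordinary involution}\label{sec:main}

Let $k$ be any field of characteristic not $2$. Set
\[
 R=k[x^{\pm1},y^{\pm1}],\qquad \lambda(x)=x^{-1},\qquad \lambda(y)=y^{-1},
\]
with $\lambda$ acting trivially on $k$. Evaluation at $(x,y)=(\pm1,\pm1)$ gives
four fixed points $R\to k$.

Let $Q$ be the quaternion $R$-algebra with basis $1,i,j,ij$ and relations
$i^2=x$, $j^2=y$, $ij=-ji$. It is Azumaya of degree $2$, because $2$, $x$ and
$y$ are units. The elements $i^{-1}$ and $j^{-1}$ anticommute, and their squares
are $\lambda(x)$ and $\lambda(y)$. So there is a $\lambda$-involution $\sigma_Q$
of $Q$ that inverts $i$ and $j$. On the basis it is given by
\begin{equation}\label{eq:basis}
 1\mapsto1,\qquad i\mapsto x^{-1}i,\qquad j\mapsto y^{-1}j,\qquad
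 ij\mapsto-(xy)^{-1}ij.
\end{equation}
For an even positive integer $n=2m$, let $A=\Mat_m(Q)$, an Azumaya algebra of
degree $n$. Let $\sigma$ be the $\lambda$-involution that transposes a matrix
and applies $\sigma_Q$ to its entries.

\begin{proposition}\label{pr:signs}
The involution $\sigma$ is symplectic at $(-1,-1)$ and orthogonal at $(1,1)$,
$(1,-1)$ and $(-1,1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:basis}, at a fixed point $z=(a,b)$ the map $\sigma_Q$ becomes
diagonal, with eigenvalues $1,a,b,-ab$. Its fixed subspace therefore has
dimension $1$ if $a=b=-1$, and dimension $3$ in the other three cases.

A $\sigma_z$-fixed matrix is specified by $m(m-1)/2$ arbitrary entries above the
diagonal and $m$ fixed entries on it. These matrices form a space of dimension
$2m(m-1)+m=n(n-1)/2$ if $a=b=-1$, and of dimension $2m(m-1)+3m=n(n+1)/2$
otherwise.
\end{proof}

\begin{theorem}\label{thm:main}
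For every field $k$ of characteristic not $2$ and every even $n\geq2$, the
involution $\sigma$ of the degree-$n$ Azumaya algebra $A$ over the smooth affine
surface $\Spec k[x^{\pm1},y^{\pm1}]$ is extraordinary. Indeed, no
$\lambda$-involution of a Brauer-trivial Azumaya $R$-algebra has coarse type
$c_\sigma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:local}, it suffices to prove the second assertion. Let
$\tau$ be a $\lambda$-involution of $\End_R(P)$. The ring $R$ is a unique
factorization domain whose units are the monomials $\alpha x^py^q$ with
$\alpha\in k^\times$ and $p,q\in\mathbb Z$. By Proposition~\ref{pr:unit},
$c_\tau$ is given by such a monomial, so
\[
 c_\tau(1,1)\,c_\tau(-1,-1)=\alpha^2(-1)^{p+q}=c_\tau(1,-1)\,c_\tau(-1,1).
\]
For $c_\sigma$, by Proposition~\ref{pr:signs}, the product on the left is $-1$
and the product on the right is $+1$. Hence $c_\tau\neq c_\sigma$.
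\end{proof}

\begin{remark}
Over an algebraically closed field, dimension $2$ is the least possible for a
smooth example. A smooth affine curve has trivial Brauer group by Tsen's
theorem, so all involutions over it are semiordinary. The varieties of
\cite[\S8]{FW24} have dimension at least $5n^2+1\geq21$.
\end{remark}

\section{The involution of First and Williams}

Theorem~8.7 of \cite{FW24} is stated for one specific algebra. We show that it
too follows from Theorem~\ref{thm:main}. We take from that paper only the
construction of the objects in its statement, which runs as follows.

Let $k$ be algebraically closed, let $n$ be even and let $r\geq3$. Denote by $U$
the variety of $r$-tuples of $n\times n$ matrices that generate the matrix
algebra. The trivial algebra bundle $U\times U\times\Mat_n\to U\times U$ carries
an action of $\PGL_n$ and an involution:
\[
 (a;b;c)\cdot g=(g^{-1}ag;\ g^Tbg^{-T};\ g^{-1}cg),\qquad
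 (a;b;c)\mapsto(b;a;c^T).
\]
Its quotient by $\PGL_n$ is an Azumaya algebra with involution
$(\mathcal B_1,\rho_1)$ over $X_1=(U\times U)/\PGL_n$. One then chooses an
equivariant vector bundle torsor $X\to X_1$ with $X$ affine. Let $\mu$ be the
involution of $X$, and let $(\mathcal B,\rho)$ be the pullback of
$(\mathcal B_1,\rho_1)$.

\begin{corollary}\label{cor:FW}
The involution $\rho$ is extraordinary.
\end{corollary}

\begin{proof}
Keep the notation of Section~\ref{sec:main} and put $T=\Spec R$. We construct an
equivariant morphism $T\to X$ along which $(\mathcal B,\rho)$ pulls back to
$(A,\sigma)$.

Let $a_1=ie_{11}$ and $a_2=je_{11}$, let $a_3$ be the permutation matrix of an
$m$-cycle, and let $a_4=\dots=a_r=0$. The $R$-algebra generated by the tuple
$a=(a_1,\dots,a_r)$ contains $e_{11}=x^{-1}a_1^2$, hence all matrix units, and
so equals $A$. The tuple $\sigma a$ then generates $A$ as well.

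Consider the $\PGL_n$-torsor over $T$ of pairs $(t,\psi)$, where
$\psi:A_t\to\Mat_n$ is an algebra isomorphism. The formula
\[
 (t,\psi,c)\longmapsto\bigl(\psi(a);\ \psi(\sigma a)^T;\ \psi(c)\bigr),
 \qquad c\in A_t,
\]
is $\PGL_n$-equivariant. It therefore descends to a morphism $f_1:T\to X_1$ and
an isomorphism $A\cong f_1^*\mathcal B_1$. Now replace $(t,\psi,c)$ by
$(\lambda t,\psi',\sigma c)$, where $\psi'(c')=\psi(\sigma c')^T$. The image
becomes $(\psi(\sigma a)^T;\psi(a);\psi(c)^T)$. Thus $f_1$ is equivariant, and
the isomorphism matches $\sigma$ with $\rho_1$.

A vector bundle torsor over an affine scheme has a section, so $f_1$ lifts to a
morphism $f:T\to X$. The morphism $\mu f\lambda$ is a second lift. Since $\mu$
is affine-linear on the fibres of $X\to X_1$, the midpoint of these two lifts is
an equivariant lift, as required.

If $\rho$ were semiordinary, Proposition~\ref{pr:local} would give a
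Brauer-trivial algebra with involution over $X$ of coarse type $c_\rho$. Its
pullback to $T$ would be Brauer-trivial of coarse type $c_\sigma$, contrary to
Theorem~\ref{thm:main}.
\end{proof}

\section{Unrealizable coarse types}

Let $k$ be algebraically closed of characteristic not $2$, and let $d\geq3$.
Following \cite[\S9]{FW24}, consider the smooth domain
\[
 R_d=k[x_0,\dots,x_d]/(x_0^2+\dots+x_d^2-1),
\]
and let $\lambda$ fix $x_0$ and negate the other variables. The fixed locus
consists of the two points $(\pm1,0,\dots,0)$. We keep the strategy of
\cite{FW24}, but replace its motivic cohomology and purity arguments by
inverting one coordinate.

We need three standard facts about Brauer groups. The Brauer group of a regular
noetherian domain embeds in that of its fraction field \cite[Thm.~7.2]{AG}. For
a field $K$ of characteristic not $2$, the map
$\Br(K)\to\Br(K[t_1,\dots,t_l])$ is an isomorphism on $2$-primary torsion
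\cite[\S6.1]{CTS}. Finally, $\Br(k(s))=0$, by Tsen's theorem.

\begin{proposition}\label{pr:quadric}
The ring $R_d$ is a unique factorization domain, $R_d^\times=k^\times$, and
$\Br(R_d)$ has no $2$-torsion.
\end{proposition}

\begin{proof}
In the coordinates $s=x_{d-1}+\sqrt{-1}\,x_d$ and $t=x_{d-1}-\sqrt{-1}\,x_d$,
the defining equation reads $st=1-x_0^2-\dots-x_{d-2}^2$. The right side is
irreducible because $d\geq3$, so $s$ is a prime element of $R_d$. Moreover
\[
 R_d[s^{-1}]=k[s^{\pm1},x_0,\dots,x_{d-2}].
\]
By Nagata's criterion \cite[Lem.~19.20]{Eisenbud}, a noetherian domain is
factorial if it becomes so after a prime element is inverted. This proves the
first claim. A unit of $R_d$ is a unit of $R_d[s^{-1}]$, so has the form
$\alpha s^p$ with $\alpha\in k^\times$, and $p=0$ since $s$ is not a unit.

The ring $k(s)[x_0,\dots,x_{d-2}]$ lies between $R_d$ and its fraction field, so
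its Brauer group contains $\Br(R_d)$. Its $2$-primary torsion is that of
$\Br(k(s))=0$.
\end{proof}

\begin{theorem}[{\cite[Thm.~9.3]{FW24}}]\label{thm:quadric}
For $d\geq3$, every $\lambda$-involution of an Azumaya $R_d$-algebra has the
same sign at both fixed points.
\end{theorem}

\begin{proof}
Let $(B,\tau)$ be such an algebra with involution. The Brauer class of $B$ has
finite order $e$, which is odd by Proposition~\ref{pr:quadric}. Then
$B^{\otimes e}\cong\End_{R_d}(P)$ for some finitely generated faithful
projective module $P$, and $\tau^{\otimes e}$ has coarse type
$c_\tau^e=c_\tau$. By Proposition~\ref{pr:unit}, this coarse type is given by a
unit of $R_d$, and every unit is constant.
\end{proof}

\end{document}
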